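\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{ParaSwap: a time parallel algorithm for chaotic systems with exact statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a chaotic initial value problem, the iteration count of classical time
parallel methods grows with the time horizon. Shadowing methods avoid this
by relaxing the initial condition, but they are only known to converge
locally, and the trajectory they return can have the wrong statistics. We
present an algorithm, called ParaSwap, which has neither defect. It joins
independent pieces of trajectory by solving coupled forward-backward
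problems with the two-level Newton iteration of ParaOpt, and it accepts
each junction by a Metropolis rule. Its output has exactly the law of
sequential time stepping with independent perturbations of any prescribed
size $\sigma$. For uniformly hyperbolic attractors of maps and flows, we
prove that $L$ steps take $O(\log(1/\sigma)\log(L/\varepsilon))$ parallel
rounds with probability $1-\varepsilon$, without any initial guess. We
deduce that an unperturbed trajectory with random initial condition can be
sampled to accuracy $\varepsilon$ in $O(\log^2(L/\varepsilon))$ rounds, and
we show that the dependence on $\sigma$ is optimal up to a factor
$\log^2L$.
\end{abstract}

\maketitle

\section{Introduction}

Parallelization in time goes back to Nievergelt \cite{Nievergelt}, and it
now comprises shooting methods such as Parareal \cite{LMT,GH}, multilevel
methods \cite{PFASST,MGRIT}, waveform relaxation and direct solvers; see
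\cite{Gander50} for a survey. Chaotic systems have long resisted these
techniques. An early error is amplified exponentially, and the number of
iterations is observed to be proportional to the time horizon
\cite{GH,Wang}. Better coarse corrections \cite{Vargas23} and adapted
stopping criteria \cite{Antonucci} enlarge the useful window, but the
obstruction remains; for parallel Newton methods, it is related to the
largest Lyapunov exponent in \cite{Gonzalez}.

Wang et al.\ \cite{Wang} proposed to drop the initial condition and to
compute instead a trajectory that shadows a given reference, which is a
well-conditioned problem. The most advanced method of this kind, and the
closest to our work, is the Local Shadowing Relaxation of Vargas et al.\
\cite{Vargas26}. It converges locally to a shadow, with a heuristic bound
on the rate that does not involve the horizon, and its multigrid version
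scales almost optimally in experiments on the Lorenz system. Two
difficulties remain, and both are pointed out in \cite{Vargas26}. The
iteration can stall if the initial guess is not close to a trajectory. More
seriously, it is not known when the limit can be trusted statistically:
Chandramoorthy and Wang \cite{CW} showed that shadows can be nonphysical
with probability one, even for very simple maps. Time correlations and
spectra were already left open in \cite{Wang}. The problem is therefore the
following: \emph{can a single long trajectory of a chaotic system, with the
statistics of sequential time stepping, be computed in a number of parallel
rounds that is only polylogarithmic in its length?}

In this paper, we give a positive answer for uniformly hyperbolic
attractors, the classical setting of shadowing theory \cite{Pilyugin}. We
start from the ParaOpt algorithm of Gander, Kwok and Salomon \cite{ParaOpt}
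for optimal control, which keeps a forward and a backward evolution
coupled, writes their matching conditions as one multiple shooting system,
and solves it by Newton's method with a coarse Jacobian. We use this idea
to steer the past of one trajectory onto the future of another, independent
one. Here the stable directions play the role of the state and the unstable
directions that of the adjoint. The same shooting system also measures the
statistical bias that the steering introduces, through the determinant of
its Jacobian, so the bias can be removed by a Metropolis rule. The
resulting algorithm, ParaSwap, has two benefits. Firstly, for any system,
its output has exactly the law of sequential time stepping with small
random perturbations (Theorem~\ref{thm:exact}); this concerns the whole
path, and thus includes correlations, spectra and extreme events. Secondly,
under hyperbolicity it needs polylogarithmically many rounds and no initial
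guess, and its expected work can be made proportional to that of the
sequential solver (Theorem~\ref{thm:cost}). No mixing or ergodicity is
assumed.

Several ingredients are borrowed. Markov chains were parallelized through
coalescing couplings by Neal \cite{Neal}, and metastable dynamics through
the splicing of segments by Perez et al.\ \cite{ParSplice}. These methods
rely on rapid coalescence or on metastability, whereas our trajectories
separate exponentially and the noise is arbitrarily small. Coupling along
stable manifolds is a tool of ergodic theory \cite{Young}, swapping moves
between paths are used in molecular simulation \cite{vanErp}, and our
acceptance rule is an instance of the general Metropolis--Hastings
construction \cite{Tierney}. Changing the step length to absorb the phase
is standard in shadowing \cite{Pilyugin,Wang}, and our linear estimates are
weighted versions of those used there. What is new is an exactly unbiased
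exchange whose cost is polylogarithmic in the noise level and whose
probability of success does not depend on it.

The paper is organized as follows. Section~\ref{sec:method} derives
ParaSwap. In Section~\ref{sec:analysis}, we identify the law of its output
and estimate its cost. In Section~\ref{sec:further}, we remove the
perturbations and prove a lower bound valid for all algorithms. We conclude
in Section~\ref{sec:conclusions}.

\section{ParaSwap: a two-level method for chaotic trajectories}\label{sec:method}

Consider an autonomous equation $\dot x=f(x)$ in $\R^d$, and let
$F(x,\omega)$ be a fine propagator over a sub-interval of length
$\omega\Delta T$, where $\omega\in\Omega:=[1,2]$. The direction of the flow
is neutral, which we record by setting $c=1$. We also allow maps $F(x)$,
such as period maps of forced equations; then $c=0$, and everything that
refers to $\omega$ is to be deleted. We assume that $F$ is of class $C^2$
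on $\R^d\times\R^c$ with bounded first and second derivatives, which can be
arranged by a cut-off. We write $F'$ for its Jacobian with respect to
$(x,\omega)$, and $G'$ for a measurable approximation of $F'$, obtained for
example from a coarse discretization. We denote by $k\ge1$ the number of
unstable directions, and set $\kappa:=k+c$.

The sequential computation we wish to reproduce is
\begin{equation}\label{eq:seq}
 x_0=x_{init},\qquad x_{n+1}=F(x_n,\omega_n)+e_n,\qquad 0\le n<L,
\end{equation}
where all inputs are independent, $\omega_n$ is uniform in $\Omega$, and
$e_n$ is uniform in the ball of radius $\sigma>0$. The $\omega_n$ only
randomize the step lengths, as in \cite{AG}. The $e_n$ are a model for
round-off; $\sigma$ can be as small as we like, and the $e_n$ are removed
in Section~\ref{sec:noisefree}. A \emph{round} is a batch of simultaneous
evaluations of $F$ and $F'$. Arithmetic is exact.

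The method has parameters $m\ge2$, $K\ge1$, $\tau>0$ and $B\ge2m+2$. We
place junctions at the times $t_j=jB$, $j=1,\dots,J:=\lceil L/B\rceil$, and
we let all paths end at time $t_J+m+1$. We introduce independent
\emph{lanes}: lane $0$ is a realization of \eqref{eq:seq}, and lane $j\ge1$
follows the same recursion, but starts at time $t_j-1$ from a point drawn
uniformly in a bounded open set $U$ containing the attractor.

We now explain how a path $z$ arriving at junction $j$ exchanges its future
with lane $j$, which we call $y$. Shift time so that $t_j=0$, and set
$\ell=m$ for $z$ and $\ell=1$ for $y$. For each of the two paths $x$, draw
independent standard Gaussian matrices $V\in\R^{d\times k}$ and
$W\in\R^{\kappa\times d}$, and write $x_{-\ell}=a+V\xi$ with $a$ orthogonal
to the range of $V$. We describe $x$ by a triple $(\cP_x,p_x,\cQ_x)$:
\begin{itemize}[leftmargin=*]
\item the \emph{past} $\cP_x$ consists of $V$, $a$, the $\omega_n$ with
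 $n\le-2$, the $e_n$ with $-\ell\le n\le-1$ and, for $z$, the states before
 time $-m$;
\item the \emph{parameter} is $p_x=(\xi,\omega_{-1})\in\R^\kappa$;
\item the \emph{future} $\cQ_x$ consists of $W$, the $\omega_n$ with
 $n\ge0$, the $e_n$ with $n\ge0$ and $n\ne m$, and the state $x_{m+1}$.
\end{itemize}
Any past can be combined with any parameter $p$ and any future. Time
stepping then gives states $x_n(p)$, $-\ell\le n\le m$, and we define
$\Psi(p):=Wx_m(p)$. The triple is \emph{admissible} if it is a possible
outcome of the recursion. This means that $\omega_{-1}\in\Omega$, that
$|x_{m+1}-F(x_m,\omega_m)|\le\sigma$, and that
$|x_{-m}-F(x_{-m-1},\omega_{-m-1})|\le\sigma$ for a past of $z$,
respectively $x_{-1}\in U$ for a past of $y$.

To join the past of $x$ to the future of $\tilde x$, we look for $p$ with
$\Psi(p)=b$, where $b:=W\tilde x_m$ and $W$ belongs to $\cQ_{\tilde x}$.
This problem has $d-k$ conditions at the left end and $\kappa$ at the right
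end, and it is exponentially ill-conditioned for single shooting. Following
\cite{ParaOpt}, we therefore keep all interface values as unknowns,
$X=(p,X_{-\ell},\dots,X_m)$, and impose the matching conditions
\begin{equation}\label{eq:match}
 \cM(X):=\begin{pmatrix}
 X_{-\ell}-a-V\xi\\
 \bigl(X_{n+1}-F(X_n,\omega_n)-e_n\bigr)_{-\ell\le n<m}\\
 WX_m-b
 \end{pmatrix}=0 .
\end{equation}
Let $\cJ^G$ be the Jacobian $\cM'$ with $F'$ replaced by $G'$. We perform
$K$ steps of
\begin{equation}\label{eq:paraopt}
 \cJ^G(X^i)(X^{i+1}-X^i)=-\cM(X^i),\qquad
 X^0=(p_x,x_{-\ell},\dots,x_{-1},\tilde x_0,\dots,\tilde x_m).
\end{equation}
Each step takes one round. Note that $\cM(X^0)$ has only one non-zero
block, namely $\tilde x_0-x_0$. Let $p^*$ be the parameter of $X^K$. We
compute $N:=\Psi'(p^*)$ by stepping through the window, and we form the
ellipsoid
\begin{equation}\label{eq:ell}
 E(x,\tilde x):=\{p^*+\tau N^{-1}\zeta:\ |\zeta|\le1\},
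\end{equation}
whose volume $|E(x,\tilde x)|$ is proportional to $1/|\det N|$. If a
singular matrix is met, we set $E(x,\tilde x):=\emptyset$.

The \emph{exchange} of $z$ and $y$ consists of three steps.
\begin{enumerate}[leftmargin=*]
\item Draw $p_z'$ uniformly in $E(z,y)$ and $p_y'$ uniformly in $E(y,z)$,
 and set $z':=(\cP_z,p_z',\cQ_y)$ and $y':=(\cP_y,p_y',\cQ_z)$. Reject if
 one of the two sets is empty.
\item Reject unless $z'$ and $y'$ are admissible, $p_z\in E(z',y')$ and
 $p_y\in E(y',z')$.
\item Accept with probability
\begin{equation}\label{eq:accept}
 \min\Bigl\{1,\frac{|E(z,y)|\,|E(y,z)|}{|E(z',y')|\,|E(y',z')|}\Bigr\}.
\end{equation}
\end{enumerate}
The result is $(z',y')$ in case of acceptance, and $(z,y)$ otherwise. The
exchange reads $z$ only between the times $-m-1$ and $m+1$. The path $z'$
agrees with $z$ up to time $-m-1$, and with $y$ from time $m+1$ on.

To summarize, ParaSwap advances all lanes in parallel. When lane $i$
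reaches junction $j=i+1,i+2,\dots$, it attempts an exchange with the
unmodified lane $j$, using fresh random numbers. It stops at its first
acceptance, say at junction $j(i)$, and stores the window of $z'$; if there
is no acceptance, it runs to the final time. The output follows lane $0$,
then the window stored by lane $0$, then lane $j(0)$, then the window
stored by that lane, and so on. The sequence $0,j(0),j(j(0)),\dots$ is
found by pointer jumping in $O(\log J)$ parallel steps.

\section{Analysis in the uniformly hyperbolic case}\label{sec:analysis}

\subsection{Law of the output}
We begin with two results that do not need hyperbolicity.

\begin{lemma}\label{lem:inv}
If $z$ has the law of \eqref{eq:seq} and is independent of lane $y$, then
the result of the exchange has the same law as $(z,y)$.
\end{lemma}

\begin{proof}
The triple of $z$ is obtained from independent inputs by replacing
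$e_{-m-1}$ with $z_{-m}$, replacing $e_m$ with $z_{m+1}$, and splitting
$z_{-m}$ into $(a,\xi)$. The first two changes of variables are
translations once the earlier inputs are fixed, and the Jacobian of the
third depends only on $V$. The same holds for $y$, whose starting point is
uniform. Hence the law of the pair $S$ of triples has a density
proportional to the indicator $\chi(S)$ that both are admissible, with
respect to a product measure
\[
 \mu=\mu_z(d\cP_z)\,dp_z\,\mu_+(d\cQ_z)\ \mu_y(d\cP_y)\,dp_y\,\mu_+(d\cQ_y).
\]
The measure $\mu_+$ is the same for both futures: it is the product of
Lebesgue measure for $x_{m+1}$ and the laws of the other entries.

Let $q(S,\cdot)$ be the uniform density on $E(z,y)\times E(y,z)$, or zero
if this set is empty. Write $p=(p_z,p_y)$, $p'=(p_z',p_y')$ and
$S'=(z',y')$. The map $(S,p')\mapsto(S',p)$ only permutes coordinates. It
is an involution and preserves $\mu\otimes dp'$. With respect to this
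measure, the accepted transitions have a density proportional to
\[
 \chi(S)\chi(S')\min\{q(S,p'),q(S',p)\},
\]
which is invariant under the involution. The exchange is thus reversible,
and preserves the law of $S$.
\end{proof}

\begin{theorem}\label{thm:exact}
For any $F$, $G'$, $U$ and any choice of the parameters, the output
$(x_n,\omega_n)$ of ParaSwap has exactly the law of \eqref{eq:seq}.
\end{theorem}

\begin{proof}
Let $Z^0$ be lane $0$, and let $Z^j$ be the first path resulting from the
exchange of $Z^{j-1}$ with lane $j$. Let $i<j$ be the last junction at
which an exchange was accepted, or $i=0$ if there is none. Then $Z^{j-1}$
agrees with lane $i$ from time $t_i+m+1\le t_j-m-1$ on. We can therefore
realize the $j$-th exchange as the attempt of lane $i$ at junction $j$, and
then $Z^J$ is the output of ParaSwap. Both $Z^{j-1}$ and $i$ are
independent of lane $j$ and of the random numbers used at junction $j$, so
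by Lemma~\ref{lem:inv} and induction, every $Z^j$ has the law of
\eqref{eq:seq}.
\end{proof}

\subsection{Linearized problem}
We split vectors of $\R^d$ as $v=(v^s,v^c,v^u)$, with components of
dimensions $d-\kappa$, $c$ and $k$. We write $\Pi_cv=v^c$, $\Pi_uv=v^u$ and
$\Pi_{cu}v=(v^c,v^u)$. From now on we make the following assumption.

\medskip
\noindent\textbf{(H)} \emph{There exist $\rho>0$, $\lambda\in(0,1)$ and a
measurable field of matrices $T(x)$, $x\in U$, with $T$ and $T^{-1}$
bounded, such that the following holds. If $x\in U$, $\omega\in\Omega$ and
$|x'-F(x,\omega)|\le\rho$, then $x'\in U$ and}
\[
 \bigl\|T(x')^{-1}\partial_xF(x,\omega)\,T(x)-\operatorname{diag}(S,I_c,D)\bigr\|\le\eta_0,
 \quad
 \bigl\|T(x')^{-1}\partial_\omega F(x,\omega)-\Pi_c^T\bigr\|\le\eta_0
\]
\emph{for some matrices $S$, $D$ with $\|S\|\le\lambda$ and
$\|D^{-1}\|\le\lambda$.}
\medskip

Here $\eta_0>0$ depends only on $\lambda$; it is chosen so that the Neumann
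series in the proofs of Lemma~\ref{lem:lin} and Theorem~\ref{thm:free}
converge. We show in Appendix~\ref{app} that (H) holds near every
hyperbolic attractor of a flow or a diffeomorphism, for every sufficiently
accurate fine propagator.

In the frames $T$, the Jacobian of \eqref{eq:match} is a linear map
$\cA:(\xi,\nu,v)\mapsto r$ of the form
\begin{equation}\label{eq:lin}
\begin{aligned}
 r_{-\ell}&=v_{-\ell}-\tilde V\xi, & r_{n+1}&=v_{n+1}-A_nv_n\quad(-\ell\le n<m,\ n\ne-1),\\
 r_*&=\tilde Wv_m, & r_0&=v_0-A_{-1}v_{-1}-g\nu,
\end{aligned}
\end{equation}
where $\nu$ is the increment of $\omega_{-1}$. We call $\cA$ a \emph{model}
if $\tilde V=\Pi_u^T$, $\tilde W=\Pi_{cu}$, $g=\Pi_c^T$ and
$A_n=\operatorname{diag}(S_n,I_c,D_n)$ with
$\|S_n\|,\|D_n^{-1}\|\le\lambda$. We also need the map $\cA^{cut}$, in
which the row $r_0$ is replaced by $r_0=(v_0^s,\nu,v_{-1}^u)$; this
decouples the two halves of the window. With $\gamma:=\sqrt\lambda$, we use
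the norms
\begin{equation}\label{eq:norms}
\begin{aligned}
 \|(\xi,\nu,v)\|^2&=\gamma^{-2\ell}|\xi|^2+|\nu|^2+\textstyle\sum_n\gamma^{-2|n|}|v_n|^2,\\
 \|r\|^2&=\gamma^{-2m}|r_*|^2+\textstyle\sum_n\gamma^{-2|n|}|r_n|^2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:lin}
There are $\eta_0$ and $C_1$, depending only on $\lambda$, such that
$\|\cA^{-1}\|\le C_1$ and $\|(\cA^{cut})^{-1}\|\le C_1$ whenever each
coefficient of $\cA$ is within $3\eta_0$ of the corresponding coefficient
of a model.
\end{lemma}

\begin{proof}
A model can be inverted by four sweeps. We compute
\begin{align*}
 v^s_{n+1}&=S_nv^s_n+r^s_{n+1} &&\text{forward from } v^s_{-\ell}=r^s_{-\ell},\\
 v^u_n&=D_n^{-1}(v^u_{n+1}-r^u_{n+1}) &&\text{backward from } v^u_m=r_*^u,\\
 v^c_{n+1}&=v^c_n+r^c_{n+1} &&\text{forward from } v^c_{-\ell}=r^c_{-\ell}\text{ up to } v^c_{-1},\\
 v^c_n&=v^c_{n+1}-r^c_{n+1} &&\text{backward from } v^c_m=r_*^c\text{ down to } v_0^c,
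\end{align*}
and then $\xi=v^u_{-\ell}-r^u_{-\ell}$ and $\nu=v^c_0-v^c_{-1}-r^c_0$. For
the cut version, the first two sweeps restart from $v_0^s=r_0^s$ and
$v_{-1}^u=r_0^u$, and $\nu=r_0^c$. After multiplication by the weights
$\gamma^{-|n|}$, every sweep contracts by the factor $\gamma$: the first
two because $\lambda/\gamma=\gamma$, and the last two because they move
towards $n=0$. Young's convolution inequality then bounds both inverses by
a constant that depends only on $\lambda$. Changing the coefficients by
$3\eta_0$ changes the operators by $O(\eta_0/\gamma)$ in norm, and a
Neumann series completes the proof.
\end{proof}

We will compare determinants by means of the trace norm $\|\cdot\|_{tr}$.
Since $|\det(I+H)|\le\exp\|H\|_{tr}$, two square matrices whose inverses
are bounded by $C_1$ satisfy
\begin{equation}\label{eq:det}
 \bigl|\log|\det M'|-\log|\det M|\bigr|\le C_1\|M'-M\|_{tr}.
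\end{equation}

\subsection{Convergence and acceptance of an exchange}
Let $\delta>0$ be a small number, to be fixed later, and let
$\sigma\le\delta$. In this subsection, $C$ denotes constants that depend
only on $F$ and on the data in (H), and not on $\delta$, $\sigma$ or $m$.
We assume $z_{-m-1}\in U$, and we call the pair $(z,y)$ \emph{good} if
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item $|y_{-1}-z_{-1}|\le\delta$, $|\omega^y_{-1}-\omega^z_{-1}|\le\delta$
 and $\omega^z_{-1}\in[5/4,7/4]$;
\item $|e^z_{-m-1}|$, $|e^z_m|$ and $|e^y_m|$ are at most $\sigma/2$;
\item $\|T(x_{-\ell})^{-1}V-\Pi_u^T\|\le\eta_0$ and
 $\|WT(x_m)-\Pi_{cu}\|\le\eta_0$ for both paths $x$, each with its own
 $\ell$, $V$ and $W$.
\end{enumerate}
Fix a good pair, and note that $|y_0-z_0|\le C\delta$. For each of the four
choices of $x,\tilde x\in\{z,y\}$, consider \eqref{eq:match} with past
$\cP_x$, future $\cQ_{\tilde x}$ and arbitrary $b$, together with the
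reference point
\[
 \hat X:=(p_x,x_{-\ell},\dots,x_{-1},\tilde x_0,\dots,\tilde x_m).
\]
For small $\delta$, we have $|\hat X_{n+1}-F(\hat X_n,\omega_n)|\le\rho$,
and all $\hat X_n$ lie at distance at least $\rho/4$ from the complement of
$U$. We express $X_n$, and the row of $\cM$ that defines $X_n$, in the
frame $T(\hat X_n)$, and we use the norms \eqref{eq:norms}. This change of
frames does not alter determinants. Finally, we write
$X(p):=(p,x_{-\ell}(p),\dots,x_m(p))$.

\begin{lemma}\label{lem:ball}
There exist $\delta_0,\eta_1\in(0,1)$ with the following properties.
Suppose $\|G'-F'\|\le\eta_1$ on $U\times\Omega$, and let $\mathcal B$ be
the closed ball of radius $\delta_0$ around $\hat X$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item On $\mathcal B$, the matrices $\cJ^G$ and $\cM'$, as well as the
 averages of $\cM'$ along segments, have inverses bounded by $C_1$.
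\item If $\|X^0-\hat X\|\le\delta_0/4$ and
 $\|\cM(X^0)\|\le\delta_0/(8C_1)$, then the iteration \eqref{eq:paraopt}
 started at $X^0$ converges to a zero $X^\circ$ of $\cM$, and
 $\|X^i-X^\circ\|\le2^{1-i}C_1\|\cM(X^0)\|$.
\item There are positive numbers $\alpha_z,\alpha_y,\beta_z,\beta_y$ such
 that, in all four cases,
 \[
 C^{-1}\alpha_x\beta_{\tilde x}\le|\det\Psi'(p)|\le C\alpha_x\beta_{\tilde x}
 \qquad\text{whenever } X(p)\in\mathcal B .
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (H) and (G3), the coefficients of $\cA:=\cM'(\hat X)$ are within
$\eta_0$ of a model. On $\mathcal B$, the coefficients of $\cM'$ differ
from those of $\cA$ by at most $C\delta_0$. For small $\delta_0$, all
evaluation points lie in $U\times\Omega$, so the coefficients of $\cJ^G$
differ from those of $\cM'$ by at most $C\eta_1$. We make both bounds
smaller than $\eta_0$ and apply Lemma~\ref{lem:lin}.

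(b) Let $\bar M$ be the average of $\cM'$ between $X^i$ and $X^{i+1}$. As
long as both points are in $\mathcal B$, we have
\[
 \cM(X^{i+1})=\bigl(\cJ^G(X^i)-\bar M\bigr)\cJ^G(X^i)^{-1}\cM(X^i),
\]
so the residual contracts by the factor $CC_1(\eta_1+\delta_0)$, which we
make smaller than $1/2$. By induction,
$\|X^{i+1}-X^i\|\le2^{-i}C_1\|\cM(X^0)\|$, and the iterates stay within
$\delta_0/2$ of $\hat X$. Summing over $i$ gives the claim.

(c) Eliminating the unknowns $X_n$, whose block is unit lower triangular,
shows that $|\det\Psi'(p)|=|\det\cM'(X(p))|$. We compare $\cM'(X(p))$ with
$\cA^{cut}$. The difference in the row $r_0$ has rank at most $d$ and norm
at most $C$. The difference in any other row $r_{n+1}$ has rank at most $d$
and norm at most $C|x_n(p)-\hat X_n|\le C\gamma^{|n|}$, and the two
boundary rows agree. The trace norm of the difference is therefore at most
$C$. By Lemma~\ref{lem:lin} and \eqref{eq:det}, the two determinants agree
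up to a bounded factor; the weights cancel in their ratio.

Now, up to a permutation, $\cA^{cut}$ is block diagonal with three square
blocks. One acts on $(\xi,v_{-\ell},\dots,v_{-1})$ and depends only on $x$.
One acts on $(v_0,\dots,v_m)$ and depends only on $\tilde x$. The third is
the identity on $\nu$. We take for $\alpha_x$ and $\beta_{\tilde x}$ the
absolute values of the first two determinants.
\end{proof}

Part (c) is a finite-window counterpart of the local product structure of
equilibrium states \cite{Bowen}. Each determinant is exponentially large in
$m$, but the large factors will cancel in \eqref{eq:accept}.

We next choose the parameters. There is a constant $\Gamma\ge2$ such that
the first and second derivatives of $p\mapsto X(p)$ and of $\Psi$ are
bounded by $\Gamma^m$, by the chain rule, and such that
\begin{equation}\label{eq:inverse}
 |p-\tilde p|\le\Gamma^m|\Psi(p)-\Psi(\tilde p)|,\qquad
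 \|\Psi'(p)^{-1}\|\le\Gamma^m
 \qquad\text{if } X(p),X(\tilde p)\in\mathcal B .
\end{equation}
Indeed, the only non-zero block of $\cM(X(p))-\cM(X(\tilde p))$ is
$\Psi(p)-\Psi(\tilde p)$, so Lemma~\ref{lem:ball}(a) gives the first
inequality with the constant $C_1\gamma^{-m}$. The second follows in the
same way from $\cM'(X(p))X'(p)$, whose only non-zero block is $\Psi'(p)$.
We fix $C_*\ge\max\{4\log\Gamma,\,2/\log(1/\gamma)\}$ and set
\begin{equation}\label{eq:param}
 m=\lceil C_*\log(1/\sigma)\rceil,\qquad \tau=e^{-C_*m},\qquad K=\lceil3C_*m\rceil .
\end{equation}
Then $\gamma^m\le\sigma^2$, $2^{-K}\le\tau^2$ and
$\Gamma^{3m}\tau\le\Gamma^{-m}$, and the last quantity tends to zero with
$\sigma$.

\begin{lemma}\label{lem:accept}
Assume \textup{(H)}, $\|G'-F'\|\le\eta_1$ on $U\times\Omega$, and
\eqref{eq:param}. There exist $\theta,\sigma_0>0$ such that for
$\sigma\le\sigma_0$, conditionally on the path $z$ up to time $-m-1$, with
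$z_{-m-1}\in U$, the exchange is accepted with probability at least
$\theta$.
\end{lemma}

\begin{proof}
We first fix $\delta$ small, and then $\sigma_0$. Suppose that $(z,y)$ is
good, and that the two vectors $\zeta$ that define $p_z'$ and $p_y'$
through \eqref{eq:ell} satisfy $|\zeta|\le1/2$.

\emph{The proposal.} Let $(x,\tilde x)$ be $(z,y)$ or $(y,z)$. Here
$X^0=\hat X$ and $\|\cM(X^0)\|\le C\delta$. Lemma~\ref{lem:ball}(b) gives a
parameter $p^\circ$ with
\[
 \Psi(p^\circ)=b,\qquad \|X(p^\circ)-\hat X\|\le C\delta,\qquad |p^*-p^\circ|\le\tau^2 .
\]
In particular $X(p^*)\in\mathcal B$, so $\|N^{-1}\|\le\Gamma^m$, and the
proposal $p'=p^*+\tau N^{-1}\zeta$ satisfies $|p'-p^*|\le\Gamma^m\tau$.
Hence $\|X(p')-X(p^\circ)\|\le2\Gamma^{2m}\tau\le\delta$, and
\begin{equation}\label{eq:close}
 \|X(p')-\hat X\|\le C\delta .
\end{equation}
Moreover, Taylor's formula at $p^*$ yields
\begin{equation}\label{eq:end}
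 |\Psi(p')-b|\le\Gamma^m\tau^2+\tau|\zeta|+\Gamma^{3m}\tau^2\le3\tau/5 .
\end{equation}

\emph{Admissibility.} By \eqref{eq:close} and the weights in
\eqref{eq:norms}, the differences $z'_{-m}-z_{-m}$, $z'_m-y_m$ and
$y'_m-z_m$ have size at most $C\delta\gamma^m\le C\sigma^2$. The three
perturbations in (G2) therefore change by less than $\sigma/2$. The step
parameters and the point $y_{-1}$ move by at most $C\delta$, so they stay
in $\Omega$ and $U$. Thus $z'$ and $y'$ are admissible.

\emph{The reverse move.} The set $E(z',y')$ is computed with the past
$\cP_z$ and the future $\cQ_z$, for which the reference point is
$\hat X=X(p_z)$. The initial guess consists of the parameter and the left
half of $z'$, and the right half of $y'$. By \eqref{eq:close}, applied to
$(z,y)$ and to $(y,z)$, it lies within $C\delta$ of $\hat X$, and its only
residual $y_0'-z_0'$ has size at most $C\delta$. Lemma~\ref{lem:ball}(b)
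applies again, and gives new parameters $p^\circ$ and $p^*$ with
$\Psi(p^\circ)=b$, $|p^*-p^\circ|\le\tau^2$ and $X(p^*)\in\mathcal B$. With
the matrix $W$ of $\cQ_z$, we now have $b=Wy'_m$ and $\Psi(p_z)=Wz_m$, so
\eqref{eq:end} for $(y,z)$ reads $|\Psi(p_z)-b|\le3\tau/5$. It follows that
$|\Psi(p_z)-\Psi(p^*)|\le4\tau/5$, and $|p_z-p^*|\le\Gamma^m\tau$ by
\eqref{eq:inverse}. Taylor's formula gives
\[
 |\Psi'(p^*)(p_z-p^*)|\le4\tau/5+\Gamma^{3m}\tau^2\le\tau ,
\]
that is, $p_z\in E(z',y')$. Exchanging the roles of $z$ and $y$ gives
$p_y\in E(y',z')$.

\emph{The ratio.} All four points $X(p^*)$ lie in their respective balls
$\mathcal B$. By Lemma~\ref{lem:ball}(c), the quotient in \eqref{eq:accept}
is at least
\[
 C^{-4}\,\frac{(\alpha_z\beta_z)(\alpha_y\beta_y)}{(\alpha_z\beta_y)(\alpha_y\beta_z)}=C^{-4}.
\]

It remains to bound the probability of our assumptions from below. The
conditions on the inputs of $z$ in (G1) and (G2) hold with probability at
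least $2^{-2d-1}$. Given $z$, the ball of radius $\delta$ around $z_{-1}$
lies in $U$, so the conditions on $y$ hold with probability at least
$\delta^{d+1}/C$. Given both paths, each condition in (G3) holds when a
Gaussian matrix falls in a certain ball of fixed radius and bounded centre,
so (G3) has probability at least $1/C$. Finally, both vectors $\zeta$ are
small enough with probability $4^{-\kappa}$. None of these bounds depends
on $\sigma$.
\end{proof}

\subsection{Complexity estimates}
We are now in a position to bound the cost of the algorithm.

\begin{theorem}\label{thm:cost}
Under the assumptions of Lemma~\ref{lem:accept}, there is a constant $C$
such that for all $x_{init}\in U$, $\sigma\le\sigma_0$,
$\varepsilon\in(0,1/2)$ and $L\ge B\ge2m+2$, ParaSwap
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item terminates after at most $CB\log(L/\varepsilon)$ rounds with
 probability at least $1-\varepsilon$, using at most $CL$ evaluations per
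 round;
\item makes at most $CL(1+m^2/B)$ evaluations in expectation.
\end{enumerate}
\end{theorem}

\begin{proof}
All lanes remain in $U$ by (H). The attempts of lane $i$ before junction
$j$ involve lane $i$ only up to time $t_{j-1}+m+1\le t_j-m-1$, and they do
not involve lane $j$. By Lemma~\ref{lem:accept}, the probability that lane
$i$ makes more than $h$ attempts is therefore at most $(1-\theta)^h$.

We run the algorithm in stages. First, every lane makes its initial $m+2$
steps or fewer. In each later stage, every active lane advances to the end
of its next window and makes one attempt. An attempt requires four runs of
\eqref{eq:paraopt} and a bounded number of sweeps through the window, that
is, $O(K+m)=O(m)$ rounds of $O(m)$ evaluations. A stage thus takes $O(B)$
rounds, each with $O(Jm)=O(L)$ evaluations. By a union bound over the $J+1$
lanes, the number of stages exceeds $2+\theta^{-1}\log((J+1)/\varepsilon)$
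with probability at most $\varepsilon$, which proves (a). Each lane makes
at most $1/\theta$ attempts in expectation, and each attempt costs
$O(B+m^2)$ evaluations including the advance. This proves (b).
\end{proof}

\begin{corollary}\label{cor:cost}
With $B=2m+2$, ParaSwap needs $O(\log(1/\sigma)\log(L/\varepsilon))$ rounds
with probability $1-\varepsilon$. With $B=m^2$, it needs
$O(\log^2(1/\sigma)\log(L/\varepsilon))$ rounds, and $O(L)$ evaluations in
expectation.
\end{corollary}

For $L<B$, these bounds are of course attained by sequential stepping.

\medskip
\noindent\emph{Remarks.}
\begin{enumerate}[leftmargin=*]
\item (Role of the coarse level) The accuracy $\eta_1$ required of $G'$
 depends on neither $L$ nor $\sigma$. Each step of \eqref{eq:paraopt} is a
 banded system of size $O(m)$, so there is no sequential coarse sweep over
 the horizon, and the arithmetic outside the rounds has polylogarithmic
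 depth as well. Fine derivatives are needed only for the matrices $N$.
\item (Size of the constants) The bound $\theta$ is very small, and it
 deteriorates at least exponentially with $d$, because we wait for two
 independent states to be close and for $V$ and $W$ to be well aligned.
 Theorem~\ref{thm:cost} establishes scalability for a fixed system. It does
 not predict a speedup for moderate $L$ or for discretized PDEs.
\item (Other systems) Hyperbolicity enters only through the acceptance
 probability. If (H) fails, as it does for the Lorenz attractor, or if the
 parameters are badly chosen, then ParaSwap may be slow, but its output is
 still exact by Theorem~\ref{thm:exact}.
\end{enumerate}

\section{Unperturbed trajectories and a lower bound}\label{sec:further}

We now examine the role of $\sigma$. We first show that the perturbations
can be traded for a random initial condition, and then that no algorithm
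can do without them when the initial condition is fixed.

\subsection{Removing the perturbations}\label{sec:noisefree}
In contrast to the shadows studied in \cite{CW}, the output of ParaSwap is
shadowed by a trajectory with the correct law.

\begin{theorem}\label{thm:free}
Assume \textup{(H)}. There exist $R_0$ and $C$ such that the following
holds. Let $x_{init}$ be uniform in a ball $\mathcal U\subset U$ of radius
$R\le R_0$, and let $(x_n,\omega_n)$ follow \eqref{eq:seq}. Then, on an
extension of the probability space, there are independent variables
$\bar x_0$, uniform in $\mathcal U$, and $\bar\omega_n$, uniform in
$\Omega$, such that the unperturbed trajectory
$\bar x_{n+1}=F(\bar x_n,\bar\omega_n)$ satisfies
\[
 \max_{n\le L}|x_n-\bar x_n|+\max_{n<L}|\omega_n-\bar\omega_n|\le C\sigma
\]
with probability at least $1-C\sigma(L+1/R)$.
\end{theorem}

\begin{proof}
We may assume that $\sigma$ is small. Partition $\R^d$ into cubes of small
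fixed side, using a grid with an independent uniform random shift. Let
$\hat x_0$ be the centre of $\mathcal U$, let $\hat x_n$ be the centre of
the cube containing $x_n$ for $n\ge1$, and set $T_n:=T(\hat x_n)$. If the
side and $R_0$ are small, then (H) applies to
$(\hat x_n,\omega_n,\hat x_{n+1})$. Put $V:=T_0\Pi_u^T$ and write
$x_0=a+V\xi$ with $a$ orthogonal to the range of $V$. We condition on $a$,
on $e=(e_n)$ and on the grid. Then $p:=(\xi,\omega_0,\dots,\omega_{L-1})$
is uniform on an open convex subset of $\R^{k+cL}$, up to a null set. For a
sequence of states $X$, define
\[
 \Theta(X):=\bigl((\Pi_cT_n^{-1}X_n)_{1\le n<L},\ \Pi_{cu}T_L^{-1}X_L\bigr)\in\R^{k+cL},
\]
and consider the square system in the unknowns $(\bar p,\bar x)$
\begin{equation}\label{eq:shadow}
 \bar x_0=a+V\bar\xi,\qquad \bar x_{n+1}=F(\bar x_n,\bar\omega_n),\qquad
 \Theta(\bar x)=\Theta(x).
\end{equation}

In the frames $T_n$, and in a fixed neighbourhood of $(p,x)$ for the
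maximum norm, the coefficients of its Jacobian $M$ are within $2\eta_0$ of
model coefficients, with a column $g=\Pi_c^T$ now present at every step.
This model is inverted by the first two sweeps in the proof of
Lemma~\ref{lem:lin}; the $v_n^c$ are given directly by the right-hand side,
and $\nu_n=v^c_{n+1}-v^c_n-r^c_{n+1}$. Its inverse is bounded in terms of
$\lambda$ alone, both in the maximum norm over the blocks and in the
unweighted Euclidean norm. By a Neumann series, the inverses of $M$ and of
its averages along segments are bounded in both norms, uniformly in $L$.
The residual of \eqref{eq:shadow} at $(p,x)$ is $O(\sigma)$ in the maximum
norm. The proof of Lemma~\ref{lem:ball}(b), with the exact Jacobian, thus
yields a solution whose states and step parameters are within $C_2\sigma$
of those of $x$. It is unique in the fixed neighbourhood, because the
averaged Jacobians are invertible.

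Let $\mathcal D$ be the open set of those $p$ for which $x_1,\dots,x_L$ are
farther than $2C_2\sigma$ from the faces of the cubes, $x_0$ is farther
than $C_2\sigma$ from $\partial\mathcal U$, and all $\omega_n$ are farther
than $C_2\sigma$ from $\partial\Omega$. Since the grid is randomly shifted,
the unconditional probability that $p\notin\mathcal D$ is at most
$C\sigma(L+1/R)$. On $\mathcal D$ the frames are locally constant, so
$p\mapsto\bar p$ is $C^1$ by the implicit function theorem, and
$(\bar x_0,\bar\omega)\in\mathcal U\times\Omega^L$.

This map is injective on $\mathcal D$. Indeed, if two parameters have the
same image, their paths are within $2C_2\sigma$ of each other. They
therefore visit the same cubes and have the same value of $\Theta$. Since
they also share $a$ and $e$, their difference is in the kernel of an
averaged Jacobian, and it vanishes. Furthermore, differentiating
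$\Theta(\bar x)=\Theta(x)$ and eliminating the states gives
\[
 \Bigl|\det\frac{\partial\bar p}{\partial p}\Bigr|
 =\frac{|\det M(p,x)|}{|\det M(\bar p,\bar x)|}\ge e^{-CL\sigma},
\]
by \eqref{eq:det}, since the two matrices differ in $O(L)$ blocks of size
$O(\sigma)$.

We now integrate over $a$, $e$ and the grid. The law $\mu'$ of
$(\bar x_0,\bar\omega)$, restricted to the event $p\in\mathcal D$,
satisfies $\mu'\le e^{CL\sigma}\mu_0$, where $\mu_0$ is the uniform law on
$\mathcal U\times\Omega^L$. On this event, we keep $(\bar x_0,\bar\omega)$
with probability $e^{-CL\sigma}$. In all other cases, we draw it from the
normalized measure $\mu_0-e^{-CL\sigma}\mu'$. The result has law $\mu_0$,
and it is the solution of \eqref{eq:shadow} with probability at least
$e^{-CL\sigma}(1-C\sigma(L+1/R))$, as required.
\end{proof}

Theorems~\ref{thm:exact} and \ref{thm:cost} hold conditionally on
$x_{init}$. Taking $\sigma$ to be a small multiple of $\varepsilon/(L+1/R)$
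therefore gives the following statement, in which no perturbation appears.

\begin{corollary}
Assume \textup{(H)} and $\|G'-F'\|\le\eta_1$ on $U\times\Omega$. With
probability at least $1-\varepsilon$, ParaSwap computes in
$O(\log^2(L/(R\varepsilon)))$ rounds a sequence that stays within
$\varepsilon$, for all $n\le L$, of an exact trajectory of $F$. The initial
condition of this trajectory is exactly uniform in $\mathcal U$, and its
step parameters are independent and uniform.
\end{corollary}

\subsection{A lower bound}
Let $d=2$ and $c=0$, and write $x=|x|(\cos2\pi s,\sin2\pi s)$ with
$s\in\R/\mathbb Z$. For a circle map $\phi$, set
$F(x)=(\cos2\pi\phi(s),\sin2\pi\phi(s))$ near the annulus
$U=\{0.9<|x|<1.1\}$, with a fixed radial cut-off. Let $\mathcal C$ be the
class of these maps for which $\phi(s)-2s$ has $C^2$ norm at most a small
constant. In the radial and tangential frames, all of them satisfy (H) with
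$k=1$, $\lambda=3/4$ and common constants, and the map with $\phi(s)=2s$ is
a valid coarse propagator for all of them. The next proof hides information
along a chain, as is customary for parallel lower bounds; see for example
\cite{Nemirovski}.

\begin{theorem}\label{thm:lower}
There exists $c_0>0$ with the following property. Let $0\le\sigma\le10^{-4}$
and $L_\sigma:=\min\{L,\log(1/\sigma)\}\ge2$. Consider a randomized
algorithm that accesses $F$ only through at most $P$ evaluations of $F$ and
$F'$ per round. Suppose that for each $F\in\mathcal C$ and each $x_{init}$
on the unit circle, it returns with probability at least $1/2$ a sequence
with $x_0=x_{init}$ and $|x_{n+1}-F(x_n)|\le\sigma$ for all $n<L$. Then it
needs at least $\lfloor c_0L_\sigma/\log(PL_\sigma)\rfloor$ rounds in the
worst case.
\end{theorem}

\begin{proof}
Let $\Lambda\ge2$ be a common Lipschitz constant for $\mathcal C$, and set
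\[
 w=\frac1{20PL_\sigma^2},\qquad h=\lceil C\log(PL_\sigma)\rceil,\qquad
 n=\Bigl\lfloor\frac{L_\sigma}{2h\log\Lambda}\Bigr\rfloor ,
\]
with $C$ large. Then $nh\le L_\sigma$. We show that $n-1$ rounds do not
suffice. Draw independent uniform angles $a_0,\dots,a_n$, and let $a_0$ be
the angle of $x_{init}$. Define $\epsilon_i\in[0,2^{1-h})$ by
$2^{h-1}(2a_i+\epsilon_i)=a_{i+1}$ modulo $1$, and let
\[
 \phi(s)=2s+\sum_{i<n}\epsilon_i\,\psi\bigl((s-a_i)/w\bigr),
\]
where $\psi$ is a smooth bump supported in $(-1,1)$ with $\psi(0)=1$. The
sum has $C^2$ norm $O(n2^{-h}w^{-2})$, so $F\in\mathcal C$ if $C$ is large.

The trajectory is designed to visit the angles $s_{ih}=a_i$ and
$s_{ih+j}=2^ja_i+2^{j-1}\epsilon_i$, $1\le j<h$. It does so unless one of
these comes within $w$ of some $a_{i'}$, apart from the coincidences
$s_{ih}=a_i$. Each of the other differences $s_{ih+j}-a_{i'}$ is uniform.
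For $j=0$ or $i'\notin\{i,i+1\}$, this follows from independence. In the
remaining cases, $\epsilon_i$ is independent of $a_i$, and given
$\epsilon_i$ the difference is a non-zero integer multiple of $a_i$ plus a
constant. The design thus fails with probability at most $2wn^2h\le1/10$.
If it does not fail, any correct output has an angle within $1/20$ of $a_n$
at time $nh$, since its distance to the exact trajectory is then at most
$\sigma\Lambda^{nh}\le\sqrt\sigma\le1/100$.

Now consider a modified run, in which the queries of round $t$ are answered
using only the bumps with $i<t$. The queries of round $t$ in this run
depend only on $a_0,\dots,a_{t-1}$ and on the random numbers of the
algorithm. They meet the support of a bump with $i\ge t$ with probability
at most $2wnP$. Hence the true and the modified runs coincide, except with
probability $2wn^2P\le1/10$. After $n-1$ rounds, the output of the modified
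run is independent of $a_n$, so its angle at time $nh$ is within $1/20$ of
$a_n$ with probability at most $1/10$. The average probability of success
is therefore at most $3/10$, a contradiction.
\end{proof}

For $\sigma=0$, the theorem says that a chaotic initial value problem is
inherently sequential up to a logarithmic factor, even when a good coarse
propagator is known. For $\log(1/\sigma)\le L$ and $P$ polynomial in $L$,
it shows that the first bound in Corollary~\ref{cor:cost}, with fixed
$\varepsilon$, is optimal up to a factor $O(\log^2L)$.

\section{Conclusions}\label{sec:conclusions}

We have shown that chaos does not prevent the time parallel computation of
long trajectories with the correct law. ParaSwap connects independent
simulations through forward-backward problems, solved by the two-level
iteration of ParaOpt, and it corrects each connection with a ratio of four
determinants. Its output is distributed exactly as that of the perturbed
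sequential solver. For uniformly hyperbolic maps and flows, the number of
rounds is polylogarithmic in the horizon and in the size of the
perturbations, and the latter dependence cannot be removed.

Our results are theoretical, and we have not implemented the method. Two
questions seem most important. The first is whether Lemma~\ref{lem:accept}
extends to singular or non-uniformly hyperbolic attractors, such as those
of Lorenz and H\'enon. The second is how far the acceptance probability can
be raised, for instance by choosing $V$ and $W$ from coarse approximations
of the Lyapunov vectors.

\appendix

\section{Hyperbolic attractors satisfy (H)}\label{app}

By a hyperbolic attractor of the flow $\varphi_t$ of a smooth field $f$, we
mean a compact, invariant, asymptotically stable set $\mathcal K$ without
equilibria, over which there is a continuous invariant splitting
$\R^d=E^s\oplus\R f\oplus E^u$, with $\dim E^u=k$, such that $D\varphi_t$
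on $E^s$ and $D\varphi_{-t}$ on $E^u$ decay at a uniform exponential rate.
For a diffeomorphism, the summand $\R f$ is omitted.

\begin{lemma}
Every hyperbolic attractor has a neighbourhood $U$ such that \textup{(H)}
holds for all $F$ that are sufficiently $C^1$-close on
$\overline U\times\Omega$ to $(x,\omega)\mapsto\varphi_{\omega\Delta T}(x)$,
respectively to the diffeomorphism.
\end{lemma}

\begin{proof}
We treat flows; for maps, replace integrals by sums and delete the neutral
column. For $\mu>0$ smaller than the decay rate, equip $E^s$ with the inner
product
$\int_0^\infty e^{2\mu t}\langle D\varphi_tv,D\varphi_tv'\rangle\,dt$, and
$E^u$ with its analogue in backward time. These inner products are
continuous, and for them both contractions hold with the factor
$\lambda=e^{-\mu\Delta T}$ when $t\ge\Delta T$. This fixes $\eta_0$. For
$q\in\mathcal K$, let the columns of $T(q)$ be an orthonormal basis of
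$E^s$, the vector $\Delta Tf(q)$, and an orthonormal basis of $E^u$, chosen
measurably. For the exact flow, the two differences in (H) then vanish at
$x=q$, $x'=\varphi_{\omega\Delta T}(q)$.

If $q',q''\in\mathcal K$ are close, then by compactness $T(q')^{-1}T(q'')$
is uniformly close to a matrix $\operatorname{diag}(O_1,1,O_2)$ with
orthogonal $O_1$ and $O_2$, and multiplication by such a matrix preserves
the model form. For $x$ near $\mathcal K$, define $T(x)$ as the frame at a
measurably chosen nearest point of $\mathcal K$. By uniform continuity, the
inequalities in (H) hold with $\eta_0/2$, provided that $U$ is a
sufficiently small neighbourhood of $\mathcal K$ and $\rho$ is small. An
asymptotically stable compact set has arbitrarily small open neighbourhoods
$U$ with $\varphi_t(\overline U)\subset U$ for all $t>0$, namely the
sublevel sets of a strict Lyapunov function \cite{BS}. For such a $U$,
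after decreasing $\rho$, the closed balls of radius $2\rho$ around the
points $\varphi_{\omega\Delta T}(x)$, $x\in\overline U$, lie in $U$. These
margins allow a $C^1$-small change of the propagator.
\end{proof}

A consistent Runge--Kutta method converges together with its first
derivatives on compact sets. Both $F$ and $G'$ can therefore be obtained
from such methods, with step sizes below a threshold that is independent of
$L$ and $\sigma$.

\end{document}
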